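\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\fr}{\Omega_1^{\rm fr}}
\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf Closed Flowlines of Integrable Fluids\\ in Higher Dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that a nonsingular, real-analytic, integrable steady Euler flow on a closed manifold of dimension at least five has a closed flowline, unless some second vector field is everywhere independent of the velocity. Nothing is assumed about the metric beyond analyticity, or about the singular levels of the integrals. Hence the hydrodynamical Seifert Conjecture holds for integrable flows on every sphere $S^{4k+1}$.

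The Weinstein Conjecture follows for analytic completely integrable Reeb flows whenever the contact structure has no nowhere vanishing section. This covers all contact structures on $(4k+1)$-manifolds of odd Kervaire semicharacteristic. The proof regards the obstruction to a second vector field as a fixed point index, which can be cut and pasted along singular invariant sets.
\end{abstract}

\section{Introduction}

Must a steady motion of a perfect fluid on a sphere have a closed flowline? Etnyre and Ghrist \cite{EG} proved that it must on $S^3$, for real-analytic flows and any metric. Their argument has two halves. An integrable flow is studied through the stratification of its singular levels. A Reeb flow is handled by Hofer's theorem \cite{Ho}. The three-dimensional theory has since been carried much further \cite{Ta,HT,Re,CV}, and smooth Euler flows are treated in the recent preprint \cite{W3}. Incompressibility alone forces nothing, even on $S^3$ \cite{GMPR}.

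Much less is known in higher dimensions. Plugs produce volume-preserving flows without closed orbits (see \cite{Wi} and the survey \cite{Gi}), but plugs are incompatible with the Euler equation \cite{PRT}. Cardona \cite{Ca} constructed Euler flows in every homotopy class on odd-dimensional manifolds. He also found aperiodic Beltrami fields on all such manifolds of dimension at least five, though these need not solve the Euler equation. On the positive side, neither half of \cite{EG} carries over. The Reeb half becomes the Weinstein Conjecture \cite{We}. The integrable half relies on singular levels having dimension at most two, whereas they may now be complicated analytic sets of large dimension.

Here we give a replacement for the integrable half. Integrability is defined in \S\ref{sec_Hydro}. It includes flows with analytic integrals whose generic levels are nonresonant invariant tori.

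\medskip
{\em {\bf Theorem} Let $X$ be a nonsingular $C^\omega$ integrable steady Euler field on a closed manifold of dimension at least five. If $X$ has no closed flowline, then there is a vector field everywhere linearly independent of $X$.}
\medskip

Two independent fields are known to be impossible on many manifolds. In \S\ref{sec_Appl} we draw the consequences, among them the following.

\medskip
{\em {\bf Theorem} Every nonsingular $C^\omega$ integrable steady Euler flow on $S^{4k+1}$ has a closed flowline.}

\medskip
{\em {\bf Theorem} A $C^\omega$ completely integrable Reeb flow on a closed contact manifold $(M^{2m+1},\xi)$, $m\geq2$, has a closed orbit if $c_m(\xi)\neq0$, or if $m$ is even and $\sum_i b_{2i}(M)$ is odd.}
\medskip

We do not settle the nonintegrable case, which contains the Weinstein Conjecture for these manifolds. Our method also says nothing about $S^{4k+3}$.

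The proof has two parts. In \S\ref{sec_Geom} we partition the manifold into invariant sets whose closures have cross-sections. This partition is in general discontinuous and finer than the partition into levels. In \S\ref{sec_Index} we attach a framed bordism class to each compact invariant set. For the whole manifold it is the obstruction to a second vector field. It obeys the rules of an Euler characteristic, and it vanishes on an aperiodic set with a cross-section.

Several ingredients are classical. Fuller \cite{Fu} showed that vanishing Lefschetz numbers force a vanishing Euler characteristic. Closed orbits were related to torsion by Fried \cite{Fr}, and to one-parameter fixed point theory by Geoghegan and Nicas \cite{GN}. Our cutting and pasting is modelled on integration against the Euler characteristic \cite{Vi}.

Throughout, $M$ is a closed connected $n$-manifold, $X$ is a nowhere vanishing vector field on $M$, and $\phi_t$ is its flow. We call $X$ {\em aperiodic} if it has no closed orbit. We write $S^1=\R/\Z$.

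\subsection{Steady flows and integrability}\label{sec_Hydro}

See \cite{AK} for background.

\begin{dfn}{\em
Let $g$ be a metric and $\mu$ a volume on $M$, and put $\alpha=\iota_Xg$. Then $X$ is a {\em steady Euler field} if it preserves $\mu$ and
\begin{equation}\label{eq_Euler}
\iota_Xd\alpha=-dB
\end{equation}
for some function $B$, the {\em Bernoulli function}. We call it $C^\omega$ if $M$, $g$ and $X$ are real-analytic.
}\end{dfn}

Note that $\alpha(X)>0$, and that the vorticity $d\alpha$ is invariant under the flow.

\begin{dfn}\label{def_Int}{\em
A $C^\omega$ Euler field is {\em integrable} if it has analytic first integrals $f_1,\dots,f_q$, $q\geq0$, whose differentials are independent at some point and satisfy
\begin{equation}\label{eq_Int}
d\alpha\wedge df_1\wedge\dots\wedge df_q=0 .
\end{equation}
}\end{dfn}

Equation~\ref{eq_Int} says that the vorticity restricts to zero on the regular levels of $F=(f_1,\dots,f_q)$. It follows from the usual notions of integrability.

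\begin{prop}\label{prop_Int}
Let $X$ be a $C^\omega$ Euler field with analytic first integrals $f_1,\dots,f_q$, independent at some point. Then $X$ is integrable in each of these cases.
\begin{enumerate}
\item $q=n-2$ and $f_1=B$.
\item A dense subset of some nonempty open set lies on components of regular levels which are tori, and on which the flow is smoothly conjugate to a linear flow with dense orbits.
\item $\alpha$ is a contact form with Reeb field $X$, $n=2q+1$, and the integrals are in involution. That is, the fields $Y_i\in\ker\alpha$ defined by $\iota_{Y_i}d\alpha=-df_i$ satisfy $df_i(Y_j)=0$.
\end{enumerate}
\end{prop}
\pf
In (1), a regular level is a surface tangent to $X$ on which $\iota_Xd\alpha$ vanishes. In (2) we use an observation of Herman \cite{He}. The restriction of $d\alpha$ to such a torus is invariant under a dense group of translations, so it has constant coefficients. Being exact, it is zero. In (3), the fields $X,Y_1,\dots,Y_q$ span the tangent spaces of the regular levels, and $d\alpha$ vanishes on every pair of them. In each case (\ref{eq_Int}) holds on an open set, hence everywhere.
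\qed

For $n=3$, case (1) is the integrable case of Arnold's structure theorem, as used in \cite{EG}. A Reeb flow as in (3) is called {\em completely integrable}. Every analytic Reeb field is a $C^\omega$ Euler field: take $\mu=\alpha\wedge(d\alpha)^q$, and let $g$ be the sum of $\alpha^2$ and an analytic metric on $\ker\alpha$, extended by zero on $X$.

\subsection{Subanalytic sets}\label{sec_Sub}

Embed the analytic manifold $M$ in a Euclidean space. By {\em subanalytic} we mean globally subanalytic. A subanalytic {\em family} consists of the fibres of one subanalytic set under a projection. We use the following facts.

\begin{enumerate}
\item[(S1)] Compact subanalytic pairs can be triangulated. A continuous subanalytic real function on a compact set is linear on the simplices of some triangulation. The frontier $\overline A\setminus A$ of a nonempty set $A$ has smaller dimension than $A$, and so does the set of discontinuities of a subanalytic map on $A$ \cite{vdD,Sh}.
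\item[(S2)] For a subanalytic family $(P_x)$ of nonempty sets, there is a subanalytic map $G$ such that $G(x)\in P_x$, and $G(x)=G(x')$ whenever $P_x=P_{x'}$ \cite[Ch.~6]{vdD}.
\item[(S3)] The Hausdorff limits of sequences from a bounded subanalytic family of nonempty compact sets again form a subanalytic family \cite{LS}.
\item[(S4)] A continuous subanalytic function $t$ on a compact set admits a finite $C^1$ stratification, compatible with given subanalytic subsets, on whose strata it has constant rank and which satisfies Thom's condition. That is, if points $w_j$ of a stratum $S'$ converge to a point $z$ of a stratum $S$, and $\ker d(t|_{S'})_{w_j}\to T$, then $T\supset\ker d(t|_S)_z$ \cite{Lo}.
\item[(S5)] Subanalytic chains compute the homology of a compact subanalytic set, and Stokes' formula holds for them \cite{Ha,Pa}. Any two points in one component are joined by a subanalytic path of uniformly bounded length.
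\end{enumerate}

\subsection{The one-parameter fixed point index}\label{sec_Dold}

Let $\fr(K)$ be the bordism group of stably framed closed one-manifolds mapping to a space $K$. It is the stable homotopy group $\pi_1^s(K_+)$, and equals $\Z/2\oplus H_1(K;\Z)$ for connected $K$.

Let $K$ be a compact Euclidean neighbourhood retract (ENR). Let $V\subset\R\times K$ be open, and let $f:V\to K$ be a continuous map whose {\em fixed set} $\{(t,x):f(t,x)=x\}$ is compact. Choose a retraction $r$ onto $K$ from an open set $O\subset\R^N$. A small smooth transverse perturbation of
\[
(t,y)\longmapsto y-f(t,r(y))
\]
vanishes on a framed closed one-manifold, which maps to $K$ by $r$. Its class in $\fr(K)$ is the {\em index} of $f$. This is Dold's fixed point transfer over the base $\R$ \cite{Do1,Do2}. It has these properties.

\begin{enumerate}
\item[(I1)] It depends only on the topological conjugacy class of the germ of $f$ along the fixed set. It is additive when that set splits into disjoint compact parts.
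\item[(I2)] It is unchanged by homotopies whose total fixed set is compact.
\item[(I3)] If $f$ takes values in a compact ENR $L\subset K$, then its index is the image of the index of its restriction to $V\cap(\R\times L)$.
\end{enumerate}

Any smooth manifold $Y$ may be used in place of $O$. A transverse fixed set $Z$ is then framed by the isomorphism $TZ\oplus TY\cong\R\oplus TY$ obtained by linearising the fixed point equation.

\section{Geometry of the singular levels}\label{sec_Geom}

In this section $X$ is a $C^\omega$ integrable Euler field. Call a subanalytic set $A\subset M$ {\em irrotational} if $d\alpha$ restricts to zero on every $C^1$ submanifold contained in $A$. It suffices to check this on the strata of one stratification, because an open dense part of any submanifold lies locally in a single stratum.

The regular levels of $F$ are irrotational. We cannot assume this of the singular levels, since one singular level may contain a whole family of limits of regular levels. We therefore work with the limits themselves.

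\begin{lem}\label{lem_Limit}
Every Hausdorff limit $Z$ of nonempty regular levels of $F$ is a compact, invariant, irrotational subanalytic set.
\end{lem}
\pf
Compactness and invariance are clear, and $Z$ is subanalytic by (S3). The Hausdorff distance from $F^{-1}(b)$ to $Z$ is thus a subanalytic function of $b$. By (S2) we may choose regular values $b(t)$, subanalytically in $t\in(0,1)$, for which this distance is less than $t$. Put
\[
W=\{(x,t): 0<t<1,\ F(x)=b(t)\}.
\]
Then $\overline W\cap\{t=0\}=Z\times\{0\}$. Stratify $\overline W$ as in (S4), compatibly with $W$ and $Z\times\{0\}$.

Let $z$ lie in a stratum $S\subset Z\times\{0\}$. Choose points $w_j\to z$ in one stratum $S'\subset W$, such that the spaces $\ker d(t|_{S'})_{w_j}$ converge. Each of these spaces is tangent to a regular level, so $d\alpha$ vanishes on their limit. By Thom's condition the limit contains $T_zS$.
\qed

\begin{prop}\label{prop_G}
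There is a bounded subanalytic map $G:M\to\R^m$, constant on flowlines but possibly discontinuous, such that the closure of every fibre of $G$ is irrotational.
\end{prop}
\pf
By (S3) the limits in Lemma~\ref{lem_Limit} form a subanalytic family $(Z_p)_{p\in P}$. We may take $P$ bounded. The map $F$ is a submersion on an open dense set, so its regular levels are dense in $M$ by Sard's theorem. The space of compact subsets of $M$ is compact, so every $x\in M$ lies in some $Z_p$.

The sets $P_x=\{p:x\in Z_p\}$ are therefore nonempty. They are constant along flowlines, because each $Z_p$ is invariant. Let $G$ be given by (S2). Then $G$ is constant on flowlines, and $G^{-1}(p)\subset Z_p$.
\qed

\begin{dfn}{\em
A compact invariant set $K\subset M$ {\em has a cross-section} if there is a smooth map $\theta$ from a neighbourhood of $K$ to $S^1$ with $d\theta(X)>0$ on $K$.
}\end{dfn}

The next lemma adapts Schwartzman's criterion \cite{Sc} to singular sets.

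\begin{lem}\label{lem_Section}
Every compact, invariant, irrotational subanalytic set $K$ has a cross-section.
\end{lem}
\pf
The integral of $d\alpha$ over any subanalytic two-chain in $K$ is zero. By (S5), integration of $\alpha$ defines a class in $H^1(K;\R)$. Represent a basis of $H^1(K;\Z)$ by smooth maps $\theta_j$ from a neighbourhood of $K$ to $S^1$. Choose real numbers $a_j$ such that $\eta=\sum a_j\,d\theta_j$ has the same periods on $K$ as $\alpha$.

An orbit segment in $K$ is an analytic arc. By (S5) it can be closed up in $K$ by a subanalytic path of bounded length. Hence there is a constant $C$ with
\[
\left|\int_0^T(\alpha-\eta)(X)(\phi_tx)\,dt\right|\leq C
\qquad (x\in K,\ T>0).
\]
Since $\alpha(X)$ has a positive minimum, we may fix $T$ so that $\int_0^T\eta(X)\circ\phi_t\,dt>0$ on $K$. This inequality persists if we replace the $a_j$ by nearby rationals and clear denominators. So we may assume that it holds with $\eta=d\theta_0$, where $\theta_0$ is circle-valued. Near $K$, set
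\[
\theta(x)=\theta_0(x)+\frac1T\int_0^T\!\!\int_0^t\eta(X)(\phi_sx)\,ds\,dt .
\]
Then $d\theta(X)=\frac1T\int_0^T\eta(X)\circ\phi_t\,dt$, which is positive on $K$.
\qed

\section{The index of an aperiodic set and the main theorem}\label{sec_Index}

In this section $X$ is smooth and aperiodic. Its flow acts on each $M\times\R^N$ through the first factor.

\begin{dfn}{\em
Let $K\subset M\times\R^N$ be a compact invariant ENR. The map $(t,x)\mapsto\phi_t(x)$ from $\R\times K$ to $K$ has fixed set $\{0\}\times K$. We write $\eps(K)\in\fr(M)$ for the image of its index under the projection to $M$. We put $\eps(\emptyset)=0$.
}\end{dfn}

We first identify this class for the whole manifold.

\begin{lem}\label{lem_Manifold}
If $n\geq5$ and $\eps(M)=0$, then the bundle $X^\perp$ has a nowhere vanishing section.
\end{lem}
\pf
For $|t|\leq t_0$ with $t_0$ small, write $\phi_t(x)=\exp_x v_t(x)$, where $v_t=tX+O(t^2)$. Let $\sigma$ be a small section of $X^\perp$, transverse to zero. Deform $v_t$ linearly to $tX-\sigma$. At $t=\pm t_0$ the component along $X$ never vanishes, so (I1) and (I2) apply.

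The new fixed set is $\{0\}\times\s^{-1}(0)$, where $\s=\sigma$. Up to a global sign, its framing comes from the identification of its normal bundle with $X^\perp$ by $\nabla\sigma$, together with the splitting $TM=\R X\oplus X^\perp$. Thus $\pm\eps(M)$ is the normal bordism class of the zeros of a generic section of $X^\perp$. For a bundle of rank $b$ over a closed $n$-manifold with $n<2b-2$, this class is the complete obstruction to a nowhere vanishing section \cite[\S3]{Ko}. Here $b=n-1$, and the inequality reads $n>4$.
\qed

The next two lemmas are the rules for cutting and pasting. In the first, the subsets need not have any small invariant neighbourhood.

\begin{lem}[Excision]\label{lem_Excision}
Let $\pi:(K',L')\to(K,L)$ be a continuous map of pairs of compact invariant ENRs, commuting with the flow and with the projections to $M$. Suppose that $\pi$ maps $K'\setminus L'$ bijectively onto $K\setminus L$. Then
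\[
\eps(K)-\eps(L)=\eps(K')-\eps(L').
\]
\end{lem}
\pf
The inclusion $L'\subset K'$ is a cofibration. So there is a homotopy $r'_u:K'\to K'$ which starts at the identity, is stationary on $L'$, and ends at a map $r_1'$ sending an open neighbourhood $U'$ of $L'$ into $L'$. By multiplying $u$ by a cutoff function supported close to $L'$, and shrinking $U'$, we can make it move points as little as we like.

The space $K$ is a quotient of $K'\sqcup L$. Hence $r'_u$ and the identity of $L$ induce a homotopy $r_u$ of $K$. It also moves points very little, and $r_1$ sends the neighbourhood $U=K\setminus\pi(K'\setminus U')$ of $L$ into $L$.

The maps $\phi_{\pm1}$ have no fixed points. If the homotopies are small enough, neither do $\phi_{\pm1}r_u$ and $\phi_{\pm1}r'_u$. Thus $\eps(K)$ is given by the index of $\phi_tr_1$ on $(-1,1)\times K$, and likewise for $K'$.

The fixed set of $\phi_tr_1$ has two disjoint compact parts. One is $\{0\}\times L$, which contributes $\eps(L)$ by (I1) and (I3). The other lies over $K\setminus U$. Near it the map takes values in $K\setminus L$, and the homeomorphism $\pi:K'\setminus L'\to K\setminus L$ conjugates it to $\phi_tr'_1$ near the corresponding part for $K'$. These second contributions agree by (I1).
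\qed

Apply this to the inclusion $(A,A\cap B)\subset(A\cup B,B)$. Whenever $A$, $B$ and $A\cap B$ are compact invariant ENRs, we obtain
\begin{equation}\label{eq_MV}
\eps(A\cup B)=\eps(A)+\eps(B)-\eps(A\cap B).
\end{equation}

\begin{lem}[Slicing]\label{lem_Slice}
Let $K$ be a compact invariant subanalytic set, and let $\rho:K\to\R$ be a continuous subanalytic first integral. Then $\eps(K)$ is a finite sum of terms $\pm\eps(\rho^{-1}(c))$.
\end{lem}
\pf
Triangulate $K$ so that $\rho$ is linear on simplices. Let $c_1<\dots<c_\ell$ be its values at the vertices. Subdivide so that each $L_i=\rho^{-1}(c_i)$ is a subcomplex and every vertex lies in some $L_i$. Choose numbers
\[
b_0<c_1<b_1<\dots<c_\ell<b_\ell,
\]
and put $K_i=\rho^{-1}[b_{i-1},b_i]$. By (\ref{eq_MV}),
\[
\eps(K)=\sum_{i=1}^{\ell}\eps(K_i)-\sum_{i=1}^{\ell-1}\eps(\rho^{-1}(b_i)).
\]

Each simplex lying between two consecutive levels $L_i$ is the join of its faces in those levels. Sliding along the join lines gives a strong deformation retraction $r_u$ of $K_i$ onto $L_i$ with
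\[
\rho(r_ux)-c_i=(1-u)(\rho(x)-c_i).
\]
Suppose that $\phi_tr_u(x)=x$. Since $\rho$ is a first integral, either $u=0$ or $x\in L_i$. In both cases $\phi_t(x)=x$, so $t=0$. Thus the total fixed set is compact, and (I2) and (I3) give $\eps(K_i)=\eps(L_i)$.
\qed

We now use the absence of closed orbits of every period.

\begin{lem}\label{lem_Vanish}
If a compact invariant ENR $K\subset M$ has a cross-section, then $\eps(K)=0$.
\end{lem}
\pf
We may assume that $K$ is connected. The time changes
\[
X/(1-u+u\,d\theta(X)),\qquad 0\leq u\leq1,
\]
are all aperiodic on $K$. By (I2) we may therefore assume that $\theta\circ\phi_t=\theta+t$ on $K$. Then $\theta:K\to S^1$ is a fibre bundle. Its fibre $S$ is a compact ENR, being a retract of an open subset of $K$. Its monodromy $f=\phi_1|_S$ has no periodic points.

{\bf Step I: the index is a transfer.}
Embed $K$ in $S^1\times\R^N$ over $S^1$, with a fibrewise retraction $r$ of a neighbourhood onto $K$ \cite{Do1}. Let $p$ denote projection to $\R^N$. For $|t|<\frac12$, the fixed point equation for $\phi_tr$ is the vanishing of
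\[
(t,s,y)\longmapsto\bigl(-t,\ y-p\,\phi_t\,r(s,y)\bigr).
\]
Replacing $\phi_t$ by $\phi_{ut}$, for $0\leq u\leq1$, does not change the zero set. At $u=0$ the variables separate. Up to sign, we are left with the framed zero set of $y-p\,r(s,y)$ over the framed circle. So the index lies in the image of the transfer
\[
\theta^{!}:\fr(S^1)\to\fr(K),
\]
which is that of Becker and Gottlieb \cite{DP}. We show that $\theta^!=0$.

{\bf Step II: the transfer is computed by determinants.}
For a fibration $E\to Y$ with finitely dominated fibres, the Becker--Gottlieb transfer is the composite of three maps: the unit $\Sigma^\infty Y_+\to A(Y)$ of Waldhausen's $A$-theory, the transfer $A(Y)\to A(E)$, and the trace $A(E)\to\Sigma^\infty E_+$ \cite{LM,Wa}. Write $\Gamma=\pi_1K$ and $H=H_1(K;\Z)$. On first homotopy groups, this factors $\theta^!$ as
\[
\fr(S^1)\longrightarrow K_1(\Z[\tau^{\pm1}])=\{\pm\tau^j\}
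\longrightarrow K_1(\Z\Gamma)\longrightarrow\Z/2\oplus H .
\]
The middle arrow sends $-1$ to $(-1)^{\chi(S)}$. It sends $\tau$ to the torsion of the monodromy acting on the chain complex of $S$ with coefficients in $\Z\Gamma$ \cite{Lu}.

The last arrow vanishes on the kernel of $\det:K_1(\Z\Gamma)\to(\Z H)^\times$. Indeed, by naturality its first component factors through the augmentation to $K_1(\Z)=\{\pm1\}$. Its second component factors through the Dennis trace $K_1(\Z H)\to HH_1(\Z H)=\Omega^1_{\Z H}$, which is $d\log\det$.

The characters $\psi:H\to\C^\times$ separate the elements of $\Z H$. It therefore suffices to prove that $\chi(S)=0$, and that for every $\psi$,
\begin{equation}\label{eq_Det}
\prod_i\det\bigl(f_*\mid H_i(S;\C_\psi)\bigr)^{(-1)^i}=1 .
\end{equation}
Here $f$ acts on the flat line bundle $\C_\psi$ by parallel transport along flowlines.

{\bf Step III: the determinants are trivial.}
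No positive power of $f$ has a fixed point. The Lefschetz theorem with local coefficients gives
\[
\sum_i(-1)^i\,{\rm tr}\bigl(f_*^j\mid H_i(S;\C_\psi)\bigr)=0
\qquad(j\geq1).
\]
The eigenvalues of $f_*$ are nonzero, so they are determined by their power sums. Hence $f_*$ has the same eigenvalues, with multiplicity, on even and on odd homology. This proves (\ref{eq_Det}). Taking $\psi$ trivial also gives $\chi(S)=0$.
\qed

\begin{thm}\label{thm_Main}
Let $X$ be an aperiodic $C^\omega$ integrable steady Euler field on a closed manifold of dimension $n\geq5$. Then some vector field is everywhere linearly independent of $X$.
\end{thm}
\pf
We prove that $\eps(K)=0$ for every $N$ and every compact invariant subanalytic set $K\subset M\times\R^N$. The case $K=M$ gives the theorem, by Lemma~\ref{lem_Manifold}. We argue by induction on $d=\dim K$, starting from the empty set.

Let $G$ be the map of Proposition~\ref{prop_G}, and define $Q(x,y)=(y,G(x))$ on $K$. Let $L$ be the closure of the set of discontinuities of $Q$. The flow acts by homeomorphisms preserving $Q$, so $L$ is invariant. By (S1), $\dim L<d$. Put
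\[
K^\circ=\{(x,Q(x,y)):(x,y)\in K\setminus L\},
\qquad K'=\overline{K^\circ},
\qquad L'=K'\setminus K^\circ .
\]
These are invariant subanalytic subsets of $M\times\R^{N+m}$, and $K'$ is compact because $G$ is bounded.

Let $\pi:K'\to K$ forget the last $m$ coordinates. Since $Q$ is continuous on $K\setminus L$, we have $\pi^{-1}(K\setminus L)=K^\circ$. Thus $L'=\pi^{-1}(L)$ is compact, and $\dim L'<d$ by (S1). Lemma~\ref{lem_Excision} and the induction hypothesis give
\[
\eps(K)=\eps(K').
\]

The coordinates of $\R^{N+m}$ are continuous first integrals on $K'$. Apply Lemma~\ref{lem_Slice} to each of them in turn. This expresses $\eps(K')$ as a finite sum of terms $\pm\eps(K'_c)$, where $K'_c=K'\cap(M\times\{c\})$.

Fix $c$. Let $A$ be the closure of $K'_c\cap K^\circ$, and let $D=K'_c\cap L'$. Then $K'_c=A\cup D$, and both $D$ and $A\cap D$ have dimension less than $d$. By (\ref{eq_MV}) and induction, $\eps(K'_c)=\eps(A)$.

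Finally, identify $M\times\{c\}$ with $M$. Then $A$ lies in the closure of a single fibre of $G$, so it is irrotational. It has a cross-section by Lemma~\ref{lem_Section}, and $\eps(A)=0$ by Lemma~\ref{lem_Vanish}.
\qed

Analyticity served to control the singular levels. It can be dropped when they are known to have cross-sections.

\begin{thm}\label{thm_Smooth}
Let $X$ be an aperiodic $C^\infty$ field on a closed manifold of dimension $n\geq5$. Suppose that $F:M\to\R^q$ is smooth and constant on orbits, and that every level of $F$ has a cross-section. Then some vector field is everywhere linearly independent of $X$.
\end{thm}
\pf
A cross-section of one level also serves for the preimage of a small ball about its value. By compactness, $F^{-1}(C)$ has a cross-section for every closed face $C$ of a sufficiently fine cubical grid in $\R^q$.

By Sard's theorem we may translate the grid so that $F$ is transverse to all faces. Their preimages are then manifolds with corners, and finite unions of these preimages are ENRs. Repeated use of (\ref{eq_MV}) writes $\eps(M)$ as a sum of terms $\pm\eps(F^{-1}(C))$. Now apply Lemmas~\ref{lem_Vanish} and~\ref{lem_Manifold}.
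\qed

\begin{ex}{\em
Suppose that a smooth Euler field has Clebsch variables with conserved moduli:
\[
\alpha=\eta+\sum_j{\rm Im}(\bar z_j\,dz_j),
\]
where $\eta$ is closed, the $z_j:M\to\C$ are smooth, and each $|z_j|^2$ is a first integral. Near the level $|z_j|^2=c_j$, the form $\eta+\sum_{c_j\neq0}c_j\,d\arg z_j$ is closed. Along that level it takes the value $\alpha(X)>0$ on $X$. A rational approximation of its periods gives a cross-section, so Theorem~\ref{thm_Smooth} applies. The motion within the levels may be chaotic.
}\end{ex}

\section{Spheres, tori and Reeb flows}\label{sec_Appl}

The {\em Kervaire semicharacteristic} of a closed oriented $(4k+1)$-manifold is the sum of its even real Betti numbers, taken modulo two.

\begin{thm}[see Atiyah \cite{At}]\label{thm_Atiyah}
Let $M$ be a closed oriented manifold with two everywhere independent vector fields. If $n=4k+1$, its Kervaire semicharacteristic is zero. If $n=4k$, its signature is divisible by four.
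\end{thm}

Together with Theorem~\ref{thm_Main}, this gives closed flowlines.

\begin{cor}\label{cor_Seifert}
Let $X$ be a nonsingular $C^\omega$ integrable steady Euler field on a closed oriented manifold of dimension $n\geq5$. Then $X$ has a closed flowline in each of these cases.
\begin{enumerate}
\item $n=4k+1$ and the Kervaire semicharacteristic is odd. This includes $S^{4k+1}$ and every rational homology sphere of that dimension.
\item $n=4k$ and the signature is not divisible by four.
\item The Euler class $e(X^\perp)\in H^{n-1}(M;\Z)$ is nonzero.
\end{enumerate}
\end{cor}

The same conclusions hold for the smooth fields of Theorem~\ref{thm_Smooth}. Case (3) gives an analogue of the homotopy criterion for $T^3$ in \cite{EG}.

\begin{cor}
Let $X$ be a nonsingular $C^\omega$ integrable steady Euler field on $T^n$, with $n\geq5$ odd. If its Gauss map $\gamma:T^n\to S^{n-1}$ is nonzero on $H^{n-1}$, then $X$ has a closed flowline.
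\end{cor}
\pf
We have $X^\perp\cong\gamma^*TS^{n-1}$. Its Euler class is twice the pullback of a generator of $H^{n-1}(S^{n-1};\Z)$, and the cohomology of $T^n$ has no torsion.
\qed

\begin{cor}
Let $\xi=\ker\alpha$ be a contact structure on a closed manifold of dimension $2m+1\geq5$, with $\alpha$ analytic and its Reeb flow completely integrable. If $\xi$ has no nowhere vanishing section, then there is a closed Reeb orbit. This is so if $c_m(\xi)\neq0$, or if $m$ is even and the Kervaire semicharacteristic is odd.
\end{cor}
\pf
By Proposition~\ref{prop_Int} and the discussion following it, the Reeb field is an integrable Euler field with $X^\perp=\xi$. Apply Theorems~\ref{thm_Main} and~\ref{thm_Atiyah}, noting that $e(\xi)=c_m(\xi)$.
\qed

No hypothesis of fillability or overtwistedness is needed. In particular, the result applies to exotic tight structures on $S^{4k+1}$.

\begin{ex}{\em
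Some topological hypothesis is necessary, even for simply connected manifolds. Let $N$ be any closed connected analytic Riemannian manifold, and give $S^3\times S^3\times N$ the product metric. Let $X=R_1+\sqrt2R_2$, where $R_1$ and $R_2$ are the Hopf fields of the two round factors. This is a Killing field of constant length, so it is an Euler field. Functions on $S^2\times S^2\times N$ make it integrable, by Proposition~\ref{prop_Int}(2). It has no closed flowline, and $R_1$ is a second independent field.
}\end{ex}

\begin{rem}{\em
The proofs never use the invariant volume. The Euler equation enters only through Proposition~\ref{prop_Int}, where it makes the regular levels irrotational. It is natural to ask whether Theorem~\ref{thm_Main} holds for Reeb fields without integrability. A positive answer would prove the Weinstein Conjecture for every contact structure on $S^{4k+1}$. The missing step is a substitute for Lemma~\ref{lem_Vanish} on invariant sets which carry vorticity but have no first integral.
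}\end{rem}

\end{document}
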